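\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Born's Rule for the Dirac Sea:\\ A Local Configuration Observable\\ on Spacelike Cauchy Surfaces}
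\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lienert, Lill and Tumulka derived Born's rule on Cauchy surfaces for quantum theories that come with a local configuration observable. Their framework admits negative energies. For the quantized Dirac field with positive energy, no such observable has been known: particle positions are not local, the charges of regions do not exist, and the field operators anticommute. We prove that one exists. To every bounded open piece of a $C^2$ spacelike Cauchy surface in Minkowski space-time we assign a commutative algebra of gauge-invariant observables of the free Dirac field, localized in that piece. The assignment is Poincar\'e covariant, involves no cutoff, and is generated by arbitrarily small pieces. It is complete, in that no further local observable commutes with it, and it can be chosen to display a prescribed macroscopic density. The proof combines a central limit theorem for electron-positron pairs at short distances with port-based teleportation.
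\end{abstract}

\tableofcontents

\section{Introduction}

Born's rule is a statement about configurations. It can be applied on a Cauchy surface $\Sigma$ only after one has said which observable represents the configuration on $\Sigma$. Lienert and Tumulka \cite{LT20} and Lill and Tumulka \cite{LT22} take this observable as given, in the form of a projection-valued measure (PVM) $P_\Sigma$, and deduce from locality assumptions that detectors along $\Sigma$ find the distribution $\|P_\Sigma(\cdot)\Psi\|^2$. They allow states of negative energy, and the extension to positive energy is left open in \cite[Sec.~1.1]{LT22}.

The first obstacle to that extension is that no suitable $P_\Sigma$ is known, even for free electrons and positrons. For a scalar Bose field, the field values on $\Sigma$ form a configuration. The Dirac field operators anticommute and so have no joint values, and neither particle positions nor the charge density can replace them. This is the problem of {\bf local beables} for fermions, which Bell solved on a lattice \cite{Bell}. We show that in the continuum, and with the Dirac sea filled, the Dirac field has a local, covariant and complete configuration observable.

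The rest of this section explains the result, and Section~\ref{sec:def} sets up the notions needed for the proof. Sections~\ref{sec:sea} and~\ref{sec:silent} supply the tools from field theory and from quantum information theory. Section~\ref{sec:ideal} uses them to build commuting fields with the help of an auxiliary Bose field. Section~\ref{sec:proof} removes that field and proves the theorems.

\subsection{Configuration Observables}

Let $\sK$ be the Hilbert space of solutions of the free Dirac equation with mass $m\ge0$ in $3+1$ dimensions, and let $P_\pm$ project to positive and negative energies. Let $\sH$ be the electron-positron Fock space, with vacuum $\Omega$ and field operators $\psi(f)$, $f\in\sK$, so that $\scp{\Omega}{\psi^*(f)\psi(h)\Omega}=\scp{h}{P_-f}$. We use the Heisenberg picture and write $\Sigma_0=\{x^0=0\}$.

For a Borel subset $A$ of a spacelike Cauchy surface, let $\sK(A)$ consist of the solutions whose Cauchy data vanish outside $A$. The {\bf local observables} of $A$ form the von Neumann algebra
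\[
\cA(A)=\{\psi^*(f)\psi(h):f,h\in\sK(A)\}''.
\]
We use the following standard facts \cite{Dimock,Haag,Thaller}.
\begin{enumerate}
\item[(F1)] The algebras of disjoint subsets of a Cauchy surface commute. If $A'\subseteq\Sigma'$ contains all points of $\Sigma'$ causally connected to $A$, then $\cA(A)\subseteq\cA(A')$.
\item[(F2)] Proper orthochronous Poincar\'e transformations $g$ act by unitarily implemented automorphisms $\alpha_g$, and $\alpha_g\cA(A)=\cA(gA)$.
\item[(F3)] The commutant of $\cA(\Sigma)$ consists of the functions of the total charge.
\item[(F4)] If $A$ is bounded, $X\in\cA(A)$ and $X\Omega=0$, then $X=0$ (Reeh--Schlieder).
\end{enumerate}
A {\bf patch} is a bounded, relatively open subset of a $C^2$ Cauchy surface whose tangent planes are spacelike.

\begin{definition}\label{def:conf}
A {\bf configuration observable} assigns to every patch $A$ a commutative von Neumann algebra $\cD(A)$, subject to four conditions.
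\begin{enumerate}
\item[(i)] {\bf Locality:} $\cD(A)\subseteq\cA(A)$.
\item[(ii)] {\bf Additivity:} if $A$ is the union of relatively open subsets $A_i$, then $\cD(A)$ is generated by the $\cD(A_i)$.
\item[(iii)] {\bf Covariance:} $\alpha_g\cD(A)=\cD(gA)$.
\item[(iv)] {\bf Completeness:} if $A,A'$ are patches with $\overline A\subset A'$, then every $X\in\cA(A)$ that commutes with $\cD(A')$ belongs to $\cD(A')$.
\end{enumerate}
\end{definition}

The algebras $\cD(A)$ with $A\subset\Sigma$ commute with each other, so the spectral theorem turns them into one PVM $P_\Sigma$. Every state $\Psi$ then has a {\bf Born distribution} $\|P_\Sigma(\cdot)\Psi\|^2$ on $\Sigma$. Additivity says that the configuration in a region is determined by the configurations in its arbitrarily small parts. Completeness says that no further commuting local observable can be added. In particular, it excludes trivial solutions.

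\subsection{Previous Results}

The theorems of \cite{LT20,LT22} concern finite particle configurations, which are incompatible with locality and positive energy; see \cite{HC} and Remark~\ref{rem:particles}. Causal localization of positive-energy particles on Cauchy surfaces has been achieved with positive-operator-valued measures \cite{DM,CDM}. These are unsharp, and their effects are not local observables \cite{Moretti}.

For the quantized field, Bell's beables need a lattice, and the continuum model of Colin and Struyve \cite{CS} is regularized by an ultraviolet cutoff. Struyve \cite{Struyve} reviews the difficulties with field configurations for fermions. The proposal closest to our aim is due to Tumulka \cite{Tum22}, who suggested diagonalizing the charges of all regions at once. Costa Rico and Tumulka \cite{CT} later found evidence that these charge operators do not exist. The modal interpretation selects subalgebras of the local algebras that depend on the state; see Clifton \cite{Clifton} for its problems. We know of no earlier construction with the properties of Definition~\ref{def:conf}, even on one hyperplane and with translations as the only symmetries.

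\subsection{Detection Processes}

Covariant \emph{unsharp} measurements are easy to obtain: one scatters local measuring instruments over $\Sigma$ at random. We improve such a detection process in three steps.

First, we replace the instruments by much smaller detectors. These share entanglement with their nearest neighbors but do not communicate, and the old outcomes are recovered from theirs by a local classical computation. If an auxiliary Bose field supplies the randomness and the entanglement, the small detectors measure exactly commuting observables.

Second, we imitate the Bose field by electron-positron pairs of very high momentum. The observables now belong to the Dirac field. They remain exactly local and covariant, but they commute only approximately.

Third, we measure them unsharply. This gives a new detection process, which is almost sharp and has a much shorter range.

Infinite repetition gives the configuration observable. A configuration is a sequence of classical fields, each of which is a local function of the next. Completeness comes from an additional task given to the small detectors: they teleport the unmeasured degrees of freedom far away, which leaves nothing for a commuting local observable to find.

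Several ingredients have precedents. Nonlocal measurement without communication is due to Vaidman \cite{Vaidman}. Beigi and K\"onig \cite{BK} based it on port-based teleportation \cite{IH}, and Dolev and Cree \cite{DC} applied it gate by gate. Teleportation is used in \cite{CFG} to reduce distributed algorithms to one round, with a small probability of success. Our Lemma~\ref{lem:clt} is a non-commutative central limit theorem in the manner of \cite{GVV}. Absorbing an auxiliary system through central sequences goes back to McDuff \cite{McDuff}. The inverse limit resembles the black noise of Tsirelson and Vershik \cite{TV}.

\subsection{Main Result}

\begin{theorem}\label{thm:1}
The free Dirac field of mass $m\ge0$ in $3+1$ dimensions, in its vacuum representation, has a configuration observable.
\end{theorem}

A configuration should also show where tables and pointers are. Let $X$ be a self-adjoint observable with $\|X\|\le1$, localized in the ball of radius $a$ about the origin of $\Sigma_0$. Let $X_L$ be the average of $\alpha_gX$ over the Euclidean motions that move the origin by at most $L$. For $L\gg a$, this is a macroscopic density. Here and below, $c$ denotes universal constants whose value may change.

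\begin{theorem}\label{thm:2}
Given $X$, $L\ge a$ and a compact set $\sV$ of unit vectors, the configuration observable can be chosen so that the algebra $\cD$ of the ball of radius $L+ca$ contains a self-adjoint $\hat X_L$ with
\[
\|(\hat X_L-X_L)\Psi\|\le ca/L\qquad\text{for all }\Psi\in\sV.
\]
\end{theorem}

The bound does not depend on $\sV$, which may contain macroscopic superpositions. The Born distribution on a curved surface is also what small flat detectors find:

\begin{cor}\label{cor}
Let $A\subset\Sigma$ be a patch, $E\in\cD(A)$ a projection, $\Psi$ a unit vector and $\eps>0$. There are finitely many projections in $\cD(A)$, each an observable of a piece of a hyperplane of diameter less than $\eps$, with the following properties. Their ideal measurements, in any order, produce an outcome in a certain set with probability within $\eps$ of $\|E\Psi\|^2$. The measurements transmit no signal along $\Sigma$ over a distance greater than $\eps$.
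\end{cor}

\paragraph{Remarks.}
\begin{enumerate}
\item\label{rem:particles} {\it Particles and charges.} Suppose $P$ is a translation covariant PVM on the finite subsets of $\Sigma_0$, and the projection for ``there is a particle in $A$'' lies in $\cA(A)$. The vacuum distribution is translation invariant, so it is concentrated on the empty set. By (F4), all these projections vanish. Thus a different notion of configuration is unavoidable.

The charge of a region $A$ is not available either, if $A$ and its complement have positive measure. A unitary implementing $f\mapsto e^{i\theta1_A}f$ would commute with $\cA(A)$ and $\cA(A^c)$, hence by Lemma~\ref{lem:gen} with $\cA(\Sigma_0)$. This forces $e^{i\theta}=1$, an instance of the Shale--Stinespring obstruction \cite{SS}.

\item {\it Locality conditions.} Two surfaces that share a patch have the same configuration observable there. By (i) and (F1), the distribution in a patch depends only on the state in its causal shadow on any other surface. These are the counterparts of interaction locality and propagation locality in \cite{LT22}.

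\item {\it Scope.} Theorem~\ref{thm:1} is an existence theorem, and the construction does not single out a preferred observable. We do not treat interacting fields or surfaces with kinks, and we do not give a law of motion for the configuration. Completeness refers to local observables; we do not claim that $P_\Sigma$ has multiplicity one.
\end{enumerate}

\section{Definitions}\label{sec:def}

Strong convergence of operators will always include that of the adjoints.

\subsection{Geometric Notions}

A {\bf frame} on $\Sigma$ is a proper orthochronous Poincar\'e transformation that maps the origin to a point of $\Sigma$, and $\Sigma_0$ to the tangent plane there. The frames form a principal $SO(3)$-bundle $F\Sigma$, with the measure $dg$ given by volume times normalized Haar measure. Let $d$ be the Riemannian distance on $\Sigma$, applied to frames through their base points. Let $\Sigma(g,r)$ be the closed ball of radius $r$. Its boundary is a null set.

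Let $\sS_n$ be the class of those $\Sigma$ for which every $g^{-1}\Sigma$, $g\in F\Sigma$, is the graph of a function $u:\R^3\to\R$ with
\[
|\nabla u|\le \frac n{n+1},\qquad \mathrm{Lip}(\nabla u)\le n.
\]
These classes are increasing and Poincar\'e invariant, and $\sS_0$ consists of the hyperplanes. Every patch lies in a member of some $\sS_n$. To see this, compose the graph function with a smooth 1-Lipschitz map of $\R^3$ that has bounded range and bounded derivatives and is the identity on a large ball.

A surface is {\bf pointed} if the identity $e$ is one of its frames. The pointed members of $\sS_n$ form a set $\sS_n^0$ that is compact for $C^1$ convergence on bounded sets. On pointed surfaces we use the spatial coordinates $\by\in\R^3$, and we identify a set $O\subseteq\R^3$ with the part of $\Sigma$ over it. Pure boosts to the tangent planes give coordinates $\R^3\times SO(3)$ on $F\Sigma$. We have
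\[
|\by-\by'|/(n+1)\le d(\by,\by')\le|\by-\by'|.
\]
When $n$ is fixed, $O^t$ denotes the open Euclidean $(n+1)t$-neighborhood of $O$. It contains the open $t$-neighborhood with respect to $d$.

The solution with given Cauchy data in these coordinates depends continuously on $\Sigma\in\sS^0_n$ as a vector of $\sK$, because its norm and its inner products with smooth solutions do.

A length $t$ is {\bf small} for $\sS_n$ if $nt$ is below a suitable universal constant. This ensures $|\nabla u|\le1/10$ on the balls $|\by|\le ct$ that occur below.

\subsection{Fields and Tests}

\begin{definition}\label{def:field}
A {\bf field of range $r$} on $\sS_n$ is a family of contractions $B(\Sigma,g)\in\cA(\Sigma(g,r))$, for $\Sigma\in\sS_n$ and $g\in F\Sigma$, such that $B(\Sigma,g)$ depends only on $g$ and $\Sigma(g,r)$, $B(h\Sigma,hg)=\alpha_hB(\Sigma,g)$, and $\Sigma\mapsto B(\Sigma,e)$ is strongly continuous on $\sS_n^0$.
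\end{definition}

A classical configuration $q$ is a list of functions $q_j:F\Sigma\to[-1,1]$. A {\bf test} is a function
\[
F(\Sigma,q)=f\bigl(\Sigma,q_{j_1}(g_1(\Sigma)),\dots,q_{j_k}(g_k(\Sigma))\bigr),\qquad |f|\le1,
\]
defined for $\Sigma\in\bigcup_n\sS^0_n$, where $f$ and the frames $g_i$ are continuous on each class. It lies over $O$ if its frames do. For commuting self-adjoint fields $C_j$, the operator $F(C)$ is defined by functional calculus.

A {\bf decoder of range $s$} is a finite list $\pi$ of real tests $\pi_j$ whose frames have fixed coordinates with $|\by|\le s$, and which depend on $\Sigma$ only through $u|_{|\by|\le s}$. It maps $q'$ to the configuration
\[
q_j(g)=\pi_j\bigl(g^{-1}\Sigma,\,q'(g\,\cdot)\bigr).
\]
This map is covariant, and $q(g)$ depends only on what lies in $\Sigma(g,s)$. If $F$ is a test, so is $F\circ\pi$.

We will often meet functions of $\Sigma\in\sS^0_n$ and of a Poisson configuration $\eta$, written in coordinates. Such a function is {\bf almost surely continuous} if, for every $\Sigma$, it is continuous at $(\Sigma,\eta)$ for almost every $\eta$. On bounded sets, the law of $\eta$ depends continuously on $\Sigma$ in total variation.

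\subsection{Protocols}

\begin{definition}
A {\bf protocol} on $\sS_n$ consists of a length $a$, an integer $\nu\ge1$, finitely many fields $K_b$ of range $a$ with $\sum_bK_b^*K_b=1$, and finitely many read-outs. It is run as follows.

Take $\nu$ independent Poisson processes on $F\Sigma$, called layers, with intensity $(10a)^{-3}dg$. A point is {\bf active} if no other point of its layer is within distance $3a$. Layer by layer, apply at every active point $p$ the measurement with Kraus operators $K_b(\Sigma,p)$.

A {\bf read-out} $q_j(g)\in[-1,1]$ is a covariant, almost surely continuous function of $\Sigma(g,a)$, the active points in it, and their layers and outcomes. The {\bf range} of the protocol is $R=\nu a$.
\end{definition}

For a continuous function $F$ of finitely many read-outs, let $\Phi^\Sigma(F)$ be the operator for which $\scp\Psi{\Phi^\Sigma(F)\Psi}$ is the expected value of $F$ in the state $\Psi$. It is the Poisson average of $\sum F\,K^*K$, where $K$ runs through the ordered products of the relevant Kraus operators.

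The map $\Phi^\Sigma$ is unital, positive and covariant. By (F1), $\Phi^\Sigma(F)$ is localized in the $6R$-neighborhood of the frames involved, and depends only on that neighborhood. For a test $F$, it is strongly continuous in $\Sigma\in\sS^0_n$. We denote the protocol by $\Phi$ and often omit $\Sigma$.

The following proposition is the inductive step of the construction.

\begin{prop}\label{prop}
Let $\Phi$ be a protocol on $\sS_n$ with small range $R$. Let $\sF$ be a finite set of tests, $\sV\ni\Omega$ a compact subset of the unit ball of $\sH$, $\xi\in\sV$, $O\subset\R^3$ bounded and open, and $\delta,R'>0$.

Then there are a protocol $\Phi'$ on $\sS_{n+1}$ of range at most $R'$, a decoder $\pi$ of range $cR$, and a finite set $\sG$ of tests for $\Phi'$ over $O^{cR}$, such that the following holds for all $\Sigma\in\sS_n^0$ and $\zeta,\zeta'\in\sV$.
\begin{enumerate}
\item[(a)] $|\scp{\zeta}{(\Phi'(F\circ\pi)-\Phi(F))\zeta'}|\le\delta$ for $F\in\sF$.
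\item[(b)] $\scp\zeta{\Phi'(|G|^2)\zeta}-\|\Phi'(G)\zeta\|^2\le\delta$ for $G\in\sG\cup(\sF\circ\pi)$.
\item[(c)] There are $G,w_1,\dots,w_k\in\sG$ with $|w_i|=1$ such that, for every contraction $X\in\cA(O)$,
\[
\Bigl|\frac1k\sum_i\scp{\Phi'(w_i)\xi}{X\,\Phi'(w_i)\Omega}\Bigr|\le|\scp\xi{\Phi'(G)\Omega}|+\delta.
\]
\end{enumerate}
\end{prop}

Part (a) preserves the earlier statistics, (b) makes the measurement almost sharp, and (c) will give completeness.

\section{The Dirac Sea at Short Distances}\label{sec:sea}

In this section, constants $C$ may depend on $n$, $m$ and the test functions. Away from the diagonal, $P_-$ acts on Cauchy data on $\Sigma\in\sS_n$ by an integral kernel $S$. Up to bounded and boundedly invertible matrices, $S$ is $(i\gamma^\mu\partial_\mu+m)$ applied to the scalar two-point function. At spacelike distance $s$, that function is proportional to the Bessel expression $mK_1(ms)/s$, or to $s^{-2}$ if $m=0$. Hence
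\begin{equation}\label{kernel}
\|S(x,x')\|\le Cd(x,x')^{-3},\qquad \|S(x,x')\|\ge C^{-1}d(x,x')^{-3}\ \text{ for small }d(x,x').
\end{equation}
For trace class $T$ on $\sK$, let $d\Gamma(T)$ be the bounded operator defined by linear extension of $d\Gamma(|f\rangle\langle h|)=\psi^*(f)\psi(h)$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\subsection{Generation by Cells}

\begin{lemma}\label{lem:gen}
If a connected open set $A\subseteq\Sigma\in\sS_n$ is covered, up to a null set, by finitely many Borel sets $A_i$, then $\cA(A)\subseteq\bigvee_i\cA(A_i)$.
\end{lemma}

\begin{proof}
We may assume that the $A_i$ partition $A$ and have positive measure. Call $i\ne j$ linked if $1_{A_i}P_-1_{A_j}$ is not Hilbert--Schmidt.

If $i,j$ are linked, there are finite rank operators $T_l=1_{A_j}T_l1_{A_i}$ with $\tr P_-T_l=1$ and $\|T_l\|_2\to0$. Then
\[
\|d\Gamma(T_l)\Omega-\Omega\|=\|P_+T_lP_-\|_2\to0,
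\]
and the commutators of $d\Gamma(T_l)$ with field operators tend to $0$ in norm. So $d\Gamma(T_l)$ and its adjoint converge to $1$ on vectors that are polynomials in the field applied to $\Omega$. For $f\in\sK(A_i)$ and $h\in\sK(A_j)$, the anticommutation relations give
\[
\psi^*(f)\,d\Gamma(T_l)\,\psi(h)\in\cA(A_i)\vee\cA(A_j).
\]
In the limit, $\psi^*(f)\psi(h)$ commutes with the commutant of this algebra, and so belongs to it. Commutators of such bilinears give those joining the two ends of any chain of links.

It remains to show that the links form a connected graph. Otherwise $A$ splits into sets $A'$ and $A''$ of positive measure for which, by \eqref{kernel}, $|\by-\by'|^{-6}$ is locally integrable on $A'\times A''$. Join a density point of $A'$ to one of $A''$ by a path in $A$. For each small $t$, some ball of radius $t$ centered on the path is exactly half filled by $A'$. Pairs with $|\by-\by'|\le2t$ therefore contribute an amount bounded away from zero as $t\to0$. This contradicts integrability.
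\end{proof}

\subsection{Pairs as a Bose Field}

Let $P^0_\pm(\bp)=(1\pm\boldsymbol\alpha\cdot\bp/|\bp|)/2$. Let $\mathfrak h$ be the space of square-integrable matrix functions $z$ on $\R^3$ with $z=P_+^0zP_-^0$. Rotations act on $\mathfrak h$. The functions $f(\bp)\beta P^0_-(\bp)$ form a copy of $L^2(\R^3)$, so $\mathfrak h$ contains every irreducible representation of $SO(3)$ infinitely often. Thus $\mathfrak h\cong L^2(SO(3)\times\R)$, and the square-integrable sections of the associated bundle $F\Sigma\times_{SO(3)}\mathfrak h$ can be identified, locally and covariantly, with $L^2(F\Sigma\times\R)$.

Let $\sN_\Sigma$ be the bosonic Fock space over this space. Put $\tilde\sH=\sH\otimes\sN_\Sigma$, and let $\tilde\zeta$ be $\zeta$ tensored with the vacuum. Let $\tilde\cA(A)$ be the tensor product of $\cA(A)$ with all operators on the Fock factor over $A$. An {\bf ideal field} is defined as in Definition~\ref{def:field} with $\tilde\cA$ in place of $\cA$. To compare pointed surfaces, we identify their spaces $\sN_\Sigma$ through the coordinates, multiplying by the square root of the volume density. We write
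\[
\cM(O)=\tilde\cA(\R^3\setminus\overline O)'.
\]

Consider triples $\tau=(f,s,\kappa)$. Here $f\in C_c(\Sigma)$ is real, $s$ is a continuous section of $F\Sigma$, and $\kappa$ is a self-adjoint finite rank operator on $L^2(\Sigma_0,\mathbb C^4)\cong\sK$ with smooth, compactly supported kernel. Let $\hat\kappa$ be its kernel in momentum space. Let $z(\tau)$ be the section whose value at $x$, in the frame $s(x)$, is
\[
(2\pi)^{3/2}f(x)\,P^0_+(\bp)\,\hat\kappa(\bp,\bp)\,P_-^0(\bp).
\]
The functions $\hat\kappa(\bp,\bp)$ are dense among the square-integrable Hermitian matrix functions, and $z=P_+^0(z+z^*)P_-^0$ for $z\in\mathfrak h$. So the $z(\tau)$ with $f$ supported in an open set have dense real span over that set. The Weyl operators $W(\tau)=\exp i(a(z(\tau))+a^*(z(\tau)))$ therefore generate its Fock factor.

To imitate them, let $\kappa_\rho$ have the kernel $\rho^{-3}\kappa(\by/\rho,\by'/\rho)$ and put
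\begin{gather*}
T_\rho(\tau)=\rho^{-3/2}\int_\Sigma f(x)\,s(x)\kappa_\rho s(x)^{-1}\,d\mathrm{vol}(x),\\
W_\rho(\tau)=\exp i\bigl(d\Gamma(T_\rho(\tau))-\tr P_-T_\rho(\tau)\bigr).
\end{gather*}
This observable of the Dirac field is covariant in $(\Sigma,\tau)$ and localized within distance $C\rho$ of the support of $f$. For $\Sigma_l\to\Sigma$, we write $\tau_l\to\tau$ if $\kappa$ is fixed, the $f_l$ are supported in a fixed compact set, and $f_l$ and $s_l$ converge uniformly on it.

\begin{lemma}\label{lem:clt}
Let $\Sigma_l\to\Sigma$ in $\sS_n^0$ and $\rho_l\to0$. There are unitaries $J_l:\tilde\sH\to\sH$ such that $J_l^*\zeta\to\tilde\zeta$ for $\zeta\in\sH$ and, strongly,
\[
J_l^*YJ_l\to Y\otimes1,\qquad J_l^*W_{\rho_l}(\tau_l)J_l\to1\otimes W(\tau),
\]
whenever $Y$ is in the $C^*$-algebra of the field operators and $\tau_l\to\tau$.
\end{lemma}

\begin{proof}
We omit the index $l$ on $\rho$, $f$ and $s$, and write $T=T_{\rho_l}(\tau_l)$. The integrand at $x$ acts in the subspace of data supported within distance $C\rho$ of $x$. It follows that $\|T\|\le C\rho^{3/2}$ and $\|T\|_2\le C$. We claim that
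\begin{equation}\label{cov}
\tr(P_-TP_+T')\to\scp{z(\tau)}{z(\tau')}.
\end{equation}
The left side is $\rho^{-3}$ times an integral over $x$ and $x'$. Write the spatial coordinates of $x'$ in the frame $s(x)$ as $\rho\bw$, which absorbs the factor $\rho^{-3}$. The integrand is a finite sum of products of two matrix elements of $P_\pm$ between wave packets of width $C\rho$. By \eqref{kernel}, it is bounded by $C(1+|\bw|)^{-6}$.

Now dilate by $1/\rho$. The mass becomes $\rho m\to0$, and $s(x)^{-1}s'(x')$ tends to the translation by $\bw$ composed with the rotation $s(x)^{-1}s'(x)$. Absorb this rotation into $\kappa'$. By dominated convergence and Fourier inversion, the inner integral tends to $f(x)f'(x)$ times
\[
\int\tr\bigl(P^0_-\kappa P^0_+e^{-i\bw\cdot\bp}\kappa'e^{i\bw\cdot\bp}\bigr)d\bw
=(2\pi)^3\int\tr\bigl(P^0_-\hat\kappa(\bp,\bp)P_+^0\hat\kappa'(\bp,\bp)\bigr)d\bp .
\]
This proves \eqref{cov}.

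The vacuum is quasi-free, so for operators $T_1,\dots,T_k$ of this kind,
\[
\scp\Omega{e^{id\Gamma(T_1)}\cdots e^{id\Gamma(T_k)}\Omega}=\det\bigl(1+P_-(e^{iT_1}\cdots e^{iT_k}-1)P_-\bigr).
\]
The logarithm of the determinant is
\[
i\sum_j\tr P_-T_j-\frac12\sum_j\tr(P_-T_jP_+T_j)-\sum_{i<j}\tr(P_-T_iP_+T_j),
\]
with an error at most $C\max\|T_j\|\max\|T_j\|_2^2\to0$. Hence vacuum expectations of products of the $W_{\rho_l}$ converge to those of the Weyl operators.

Since $\|T\|\to0$, these products commute asymptotically in norm with every field operator. The field is irreducible, so their weak limit points are scalars. Consequently the inner products among the vectors
\begin{equation}\label{vectors}
W_{\rho_l}(\tau^1_l)\cdots W_{\rho_l}(\tau_l^k)\zeta
\end{equation}
converge to those among their counterparts $W(\tau^1)\cdots W(\tau^k)\tilde\zeta$, which are total in $\tilde\sH$.

Choose a countable, linearly independent, total family of counterparts. Gram--Schmidt orthonormalization of slowly growing initial segments gives unitaries $J_l$ that map each of them to within $o(1)$ of the corresponding vector \eqref{vectors}. By convergence of the inner products, the same then holds for all counterparts. The assertions follow by evaluating on these vectors.
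\end{proof}

\begin{lemma}\label{lem:real}
Let $C_1,C_2,\dots$ be self-adjoint ideal fields of range $r$ on $\sS_n$, with $r$ small for $\sS_{n+1}$. There are self-adjoint fields $B^l_j$ of range $3r$ on $\sS_{n+1}$ such that, whenever $\Sigma_l\to\Sigma$ in $\sS_n^0$, there are unitaries $J_l:\tilde\sH\to\sH$ with these properties:
\begin{enumerate}
\item[(1)] $J_l^*\zeta\to\tilde\zeta$ for all $\zeta\in\sH$.
\item[(2)] $J_l^*B_j^l(\Sigma_l,g_l)J_l\to C_j(\Sigma,g)$ strongly whenever $g_l\to g$.
\item[(3)] If $X_l$ is a contraction in the algebra $\cA(O)$ of $\Sigma_l$, then all weak limit points of $J_l^*X_lJ_l$ lie in $\cM(O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), the operators $C_j(\Sigma,e)$ all lie in the algebra $\tilde\cA(\{|\by|<2r\})$ of $\Sigma_0$. They depend only on $u|_{|\by|\le2r}$, and by compactness they do so continuously for the supremum norm. Kaplansky's density theorem and a partition of unity give finite sums
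\[
Z^l_j(\Sigma,e)=\sum_i\chi_i\bigl(u|_{|\by|\le2r}\bigr)Z_i
\]
that converge strongly to $C_j(\Sigma,e)$, uniformly on $\sS^0_n$. Here the $Z_i$ are self-adjoint contractions that are polynomials in bilinears and Weyl operators of that ball. The $\chi_i\ge0$ are defined and continuous for all $u$, with $\sum\chi_i\le1$. Extend $Z_j^l$ by covariance. The convergence is then uniform on compact sets of pairs $(\Sigma,g)$.

On each surface, the Weyl operators in $Z_i$ have the form $W(\tau)$, with $s$ the coordinate section and $f$ a fixed function divided by the square root of the volume density. Replace each by $W_\rho(\tau)$, take the self-adjoint part of the sum, and apply $t\mapsto\max(-1,\min(t,1))$. For small $\rho$, this defines a field $B^l_{j,\rho}$ of range $3r$ on $\sS_{n+1}$.

Fix a countable total family of counterparts of the vectors \eqref{vectors}, with triples of the form just described. By Lemma~\ref{lem:clt}, the corresponding matrix elements of $B^l_{j,\rho}$ and of its square converge, as $\rho\to0$, to those of $Z_j^l$ and of its square. This holds along all convergent sequences of pairs $(\Sigma,g)$, hence uniformly on compact sets. Choose $\rho_l\le1/l$ so that the errors are below $1/l$ for the first $l$ vectors, for $j\le l$, and for frames over $|\by|\le l$. Put $B^l_j=B^l_{j,\rho_l}$ for $j\le l$ and $B^l_j=0$ otherwise.

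With $J_l$ from Lemma~\ref{lem:clt}, (1) holds. The contractions in (2) converge weakly together with their squares, and so converge strongly.

For (3), note that $X_l$ commutes with the bilinears of $\Sigma_l$ outside $\overline O$, which converge in norm to those of $\Sigma$. For large $l$ it also commutes with $W_{\rho_l}(\tau_l)$, if the $f_l$ are supported in a fixed compact set outside $\overline O$. Both relations pass to the limit.
\end{proof}

\section{Detectors That Do Not Communicate}\label{sec:silent}

Fix an integer $N$ and finite sets of labels and colors. A {\bf network} is a graph with at most $N$ labeled nodes, whose edges are colored so that adjacent edges differ in color. For a color $\gamma$, let $\gamma v$ be the neighbor of $v$ along the edge of that color, or $v$ itself if there is none. Then $v\mapsto\gamma v$ is an involution. Given values at the nodes, the {\bf $t$-view} of $v$ lists the value at $\gamma_i\cdots\gamma_1v$ for every word of length $i\le t$.

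In an {\bf algorithm}, every node holds an input register of qubits, and further qubits in the state $|0\rangle$. In round $t=1,\dots,T$, each node applies a unitary determined by $t$ and by its $(t-1)$-view of the labels. It then exchanges a designated register along each edge. At the end, all qubits are measured in the standard basis. Let $E_\omega$ be the effect of the outcome $\omega$ on the joint input space.

In a {\bf silent algorithm}, nodes have additional qubits, and for each edge a fixed pure state is prepared on designated qubits at its two ends. Each node then applies a single unitary, which depends only on its label and the colors of its edges, and measures all its qubits. We call the outcomes $k$ of the additional qubits {\bf keys}.

\begin{lemma}\label{lem:silent}
For every algorithm and $\eps>0$ there is a silent algorithm with the following property. On every network there are a set of successful keys $k$, numbers $\mathrm{pr}(k)\ge0$ with sum at least $1-\eps$, and bit strings $\sigma(k)$, such that the outcome $(\omega+\sigma(k),k)$ has the effect $\mathrm{pr}(k)E_\omega$.

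If a qubit at $v$ is not used after round $t$, its bit of $\sigma(k)$ is a fixed function of the $t$-view of the labels, edge colors and keys.
\end{lemma}

\begin{proof}
Ordinary teleportation transfers a register up to a Pauli operator, called the mask, which is determined by the sender's outcome.

We also use probabilistic port-based teleportation \cite[Thm.~4]{SSMH}. For a register of dimension $D$ and any integer $P$, there is a shared pure state in which the receiver holds $P$ ports of dimension $D$. The sender makes a measurement that fails with probability $(D^2-1)/(P+D^2-1)$. Otherwise its outcome names a port that holds the register exactly.

Operations at different nodes commute, so we may describe them in any convenient order.

\medskip\noindent\underline{Claim:} Suppose every node $v$ holds a register and a value $x_v$ from a finite set. Fix a word $\gamma_1\dots\gamma_j$ and put $v_0=v$ and $v_i=\gamma_iv_{i-1}$. Let unitaries $U(x_0,\dots,x_j)$ be given. Without communication, and with arbitrarily small probability of failure, one can apply $U(x_{v_0},\dots,x_{v_j})$ to the register of every $v$, up to a mask that is a fixed function of the new outcomes at $v_0,\dots,v_j$.

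\medskip\noindent\underline{Proof:} We use induction on $j$, the case $j=0$ being trivial. Every $v$ appends $|x_v\rangle$ to its register and sends the result to $v_1$ by port-based teleportation. If $v_1=v$, it plays both roles. Every node thus receives exactly one set of ports.

Apply the procedure for $\gamma_2\dots\gamma_j$ separately to each port, with the unitaries
\[
\sum_xU(x,x_1,\dots,x_j)\otimes|x\rangle\langle x|.
\]
Then send all ports back by ordinary teleportation. The node $v$ knows the right port and keeps it, discarding the appended part. It has undergone the desired unitary. Its mask is determined by the port number, the outcomes of the inner procedure, and the outcome of the return. Choose the number of ports first and the inner failure probability afterwards. \hfill$\Box$

\medskip
We now simulate the rounds, keeping the masks after round $t$ fixed functions of the $t$-views. In round $t$, let $x_v$ consist of the label, the edge colors and all earlier outcomes at $v$. Concatenate all words of length $t-1$, each followed by its reverse. The resulting walk from $v$ reads precisely the $(t-1)$-view. So the Claim lets us remove the old mask and apply the gate of round $t$. Carry out the exchange by ordinary teleportation, after which the masks are functions of the $t$-views. Qubits no longer in use are left alone.

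Defer all measurements to the end, and measure the discarded qubits too. Call the keys successful if no teleportation failed. This has probability at least $1-\eps$ for suitable parameters, as there are at most $N$ nodes. For successful keys, every input, even one entangled with a reference system, undergoes exactly the original algorithm followed by a mask. The Kraus operator of these keys is therefore a scalar multiple of that isometry. A Pauli mask shifts the final outcome by a bit string, which proves the lemma.
\end{proof}

\section{Approximation by Commuting Ideal Fields}\label{sec:ideal}

For ideal fields $C_j$, let $\cC(O)$ be the von Neumann algebra generated by the $C_j(\Sigma,g)$ with $g$ over $O$.

\begin{lemma}\label{lem:ideal}
Let $\Phi,\sF,\sV,\xi,O,\delta$ be as in Proposition~\ref{prop}, let $a$ be the length belonging to $\Phi$, and let $0<r\le a/10$. There are self-adjoint ideal fields $C_1,C_2,\dots$ of range $r$ on $\sS_n$, which all commute on each surface, and a decoder $\pi$ of range $cR$, such that the following holds for every $\Sigma\in\sS_n^0$.
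\begin{enumerate}
\item[(a)] $|\scp{\tilde\zeta}{(F\circ\pi)(C)\tilde\zeta'}-\scp\zeta{\Phi(F)\zeta'}|\le\delta$ for $F\in\sF$ and $\zeta,\zeta'\in\sV$.
\item[(b)] There is a contraction $G\in\cC(O^{cR})$ such that
\[
|\scp{\tilde\xi}{X\tilde\Omega}|\le|\scp{\tilde\xi}{G\tilde\Omega}|+\delta
\]
for every contraction $X\in\cM(O^a)$ that commutes with all $C_j(\Sigma,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=r/20$ and fix $\eps>0$.

\medskip\noindent\underline{Step 1: A random network.}
By the Wiener--It\^o isomorphism \cite{LP}, the Fock space over $L^2(F\Sigma\times\R_+)$ is the $L^2$ space of a Poisson process of unit intensity on $F\Sigma\times\R_+$. The vacuum is the function $1$, and functions of the points over a region act in the tensor factor of that region.

Using disjoint bounded intervals of $\R_+$, extract independent Poisson processes on $F\Sigma$: the layers of $\Phi$, a process of {\bf sinks} of intensity $\mu$, and a process of candidates of intensity $\lambda$. Each candidate carries a uniform name in $\{1,\dots,N\}$ and a uniform number in $[0,1]$. Let $\eta$ be the collection of these points.

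A candidate is a node if no other candidate within distance $6\ell$ has its name. Nodes within distance $3\ell$ are joined by an edge, colored by the pair of their names. Adjacent edges then differ in color. A point of $\Sigma$ that has nodes at distance less than $\ell$ is assigned to the one among them at least Minkowski distance. This defines disjoint {\bf cells} $\Delta_v$ with nonempty interior. Their boundaries lie in spheres and timelike hyperplanes and so are null. The {\bf hub} of a point of $\eta$ is the node whose cell contains it. Where the cells cover $\Sigma$, nodes at distance $t$ are joined by at most $c(1+t/\ell)$ edges.

Choose $\mu$ small and then $L\ge R$ large. Take a closed ball $\Lambda\subset\R^3$ containing $O$ and the frames of the tests in $\sF$, with a margin $(n+1)cL$. Then choose $\lambda$ and finally $N$ large. In this way we arrange that on every $\Sigma\in\sS_n^0$, with probability at least $1-\eps$, $\eta$ is {\bf good}:
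\begin{itemize}
\item No sink lies over $O^{3a}$, but every point of its closure has a sink at distance less than $L$.
\item The open $\ell$-balls about the nodes cover $\Lambda$.
\item Over $\Lambda^r$ there are at most $N$ points of $\eta$, and all names differ.
\end{itemize}
A good $\eta$ stays good for nearby surfaces. Compactness of $\sS_n^0$ and Fatou's lemma give the following principle.
\begin{enumerate}
\item[(U)] Let an event depend on $\Sigma$ and on a parameter. Suppose that, whenever $\Sigma_l\to\Sigma$ and the parameter tends to its limit, almost every $\eta$ that is good for $\Sigma$ eventually belongs to the event. Then, for parameters close to the limit, the event has probability at least $1-2\eps$ on every $\Sigma\in\sS^0_n$.
\end{enumerate}

\noindent\underline{Step 2: Registers.}
The normalized indicator function of $(\text{frames over }\Delta_v)\times[-1,0]$ is a bosonic mode in the cell of $v$. The binary digits of its occupation number give $v$ any desired number of qubits, all in the state $|0\rangle$ in the vacuum.

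Fix a basis of the $\mathbb C^4$-valued polynomials. Write its first $M$ elements in the frame $v$, restrict them to $\Delta_v$ and orthonormalize. The bilinears in these $M$ modes generate a finite-dimensional algebra $\fA_v$. As $M\to\infty$, these algebras increase and generate $\cA(\Delta_v)$.

Let $\iota$ be the Fock representation of $\fA_v$ on $M$ qubits, which form the input register of $v$. With matrix units $e^j_{ii'}$ for the $j$-particle block, put
\[
V_v=\sum_{j,i}e^j_{1i}\otimes|j,i\rangle.
\]
This is an isometry, and
\begin{equation}\label{swap}
V_vY=\iota(Y)V_v\qquad(Y\in\fA_v).
\end{equation}
It results from applying a unitary in $\fA_v\otimes M_{2^M}(\mathbb C)$ to a blank register.

\medskip\noindent\underline{Step 3: Labels and the algorithm.}
The datum of $v$ consists of the graph function of $v^{-1}\Sigma$ on $|\by|\le10\ell$, together with the relative frames, kinds and names of the points of $\eta$ within distance $9\ell$. Data with at most $N$ points lie in a compact metric space. Take a finite partition of unity on it with supports of diameter less than $\theta$. The node uses its uniform number to draw a member, with the probabilities given by the values at its datum. This member and the name form its label. A node with more than $N$ points nearby gets a default member.

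For each view of labels that can occur with distinct names, fix a surface and a configuration producing it. A node with that view acts as if this guess were the truth. Exact data determine the surface and the points in the surveyed region continuously, by composition of relative frames along edges. Hence, on good $\eta$, the guesses converge to the truth there as $\theta\to0$. Ties in distances have probability zero, so all discrete decisions below are eventually right. This also holds along $\Sigma_l\to\Sigma$.

Every node has a slot for each name, so registers can travel without conflict. They follow shortest paths, with ties broken by names. The algorithm has two phases.
\begin{enumerate}
\item Wait $ca/\ell$ rounds, so that the views are large enough, and treat the layers in order. For each active point $p$, the nodes within distance $a+\ell$ send their input registers to the hub of $p$. The hub applies a measurement with Kraus operators $\iota(K_b^M)$, by a unitary that writes $b$ into a pointer register. It then sends the input registers back. Pointers are not used again. This phase takes $cR/\ell$ rounds.
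\item Wait $cL/\ell$ rounds. Every node then sends its input register to the nearest hub of a sink, if there is one within $cL/\ell$ edges.
\end{enumerate}
To define $K^M_b$, first add an outcome with $K_b=0$ to the protocol. Fix a metric for the strong topology on the unit ball, used in the frame of the hub. The hub takes the Kraus operators in $\bigotimes\fA_v$ that, according to its guess, best approximate the $K_b(\Sigma,p)$.

\medskip\noindent\underline{Step 4: Choice of $M$ and $\theta$.}
On good $\eta$, Lemma~\ref{lem:gen} and Kaplansky's theorem give operators $K^M_b\to K_b$ in $\bigotimes\fA_v$ with $\sum K_b^{M*}K^M_b\le1$. The added outcome takes up the defect. So the least possible approximation error decreases to zero with $M$. For fixed $M$ it is almost surely continuous, since the matrix units of $\fA_v$ are almost surely continuous in norm. It therefore tends to zero also along $\Sigma_l\to\Sigma$, $M_l\to\infty$. For fixed $M$, the error actually made tends to the least possible one as $\theta\to0$.

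From now on let $b$ be the list of outcomes at the active points over $O^{3a}$, or at those that enter a test in $\sF$. Let $E_b$ be its effect in the protocol for fixed $\eta$, and let $E^M_b$ be the effect with the approximate Kraus operators. The numbers of factors and of outcomes are bounded, because active points of one layer are separated. Apply (U) first to $M$ and then to $\theta$. Outside an event of probability $c\eps$, $\eta$ is good, all relevant decisions are right, and
\begin{equation}\label{close}
\sum_b\|(E_b^M-E_b)\zeta\|\le\eps\qquad(\zeta\in\sV).
\end{equation}

When choosing $M$, we can also ensure that outside such an event
\begin{equation}\label{rest}
\sum_b|\scp\xi{X'_bE_b\Omega}|\le\sum_b|\scp\xi{E_b\Omega}|+\eps
\end{equation}
for all contractions $X_b'$ on $\sH$ that commute with $\cA(\R^3\setminus\overline{O^{2a}})$ and with the $\fA_v$ of all nodes over $\Lambda$. Indeed, let $\Sigma_l\to\Sigma$ and $M_l\to\infty$. A weak limit point of such contractions commutes with $\cA(\R^3\setminus\overline{O^{2a}})$ and with all these $\cA(\Delta_v)$. By Lemma~\ref{lem:gen} and (F3), it is a function of the total charge. On the neutral vector $E_b\Omega$ it thus acts as a scalar of modulus at most $1$, and (U) applies.

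\medskip\noindent\underline{Step 5: The fields.}
Take the silent algorithm of Lemma~\ref{lem:silent}. Let $U_{vv'}$ prepare the state on the edge $vv'$. Let $U_v$ be the unitary implementing $V_v$, followed by the silent unitary of $v$. For an outcome $z_v$ of all qubits of $v$, consider the projection
\[
\Bigl(U_v\prod_{v'}U_{vv'}\Bigr)^*\,|z_v\rangle\langle z_v|\,\Bigl(U_v\prod_{v'}U_{vv'}\Bigr).
\]
Any finite number of these arise from standard basis projections by conjugation with one finite product of edge and node unitaries. They therefore commute. Together with $\eta$ they form a PVM, whose value is $\eta$ with an outcome attached to each node.

Let $f_j$ be a dense sequence of nonnegative continuous functions of the coordinates, the $\R_+$-mark and the outcome of a point, supported in $|\by|<\ell$. Points other than nodes get a dummy outcome. Put
\[
C_j(\Sigma,g)=\exp\Bigl(-\sum_{p\in\eta}f_j(g^{-1}p,z_p)\Bigr).
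\]
These operators commute and are covariant. They are localized in $\Sigma(g,12\ell)$ and depend only on it. For open $O'$, the algebra $\cC(O')$ contains all bounded functions of the points over $O'$ and their outcomes.

All ingredients are almost surely continuous in $(\Sigma,\eta)$. On a bounded region, a change of the volume density conjugates the functions of $\eta$ by a Weyl operator that depends continuously on the density. So the $C_j$ are strongly continuous in $\Sigma$, and they are ideal fields of range $r$.

\medskip\noindent\underline{Step 6: Proof of (a).}
Subtracting $\sigma(k)$ from the measured pointers gives decoded outcomes $b$, with a default value where a point has no hub. By the last part of Lemma~\ref{lem:silent}, decoding needs only information from within distance $cR$. Inserting the decoded outcomes into the read-outs of $\Phi$ gives ideal fields $D_j$ of range $cR$, with $D_j(\Sigma,e)\in\cC(\{|\by|<cR\})$.

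Apply Lemma~\ref{lem:silent} to the network of nodes over $\Lambda$. By \eqref{swap} and \eqref{close}, the matrix elements of $F(D)$ in (a) are within $c\eps$ of those of $\Phi(F)$.

For each $\Sigma$, the operator $D_j(\Sigma,e)$ is a strong limit of continuous $[-1,1]$-valued functions of finitely many $C_i(\Sigma,g)$ with $g$ over $|\by|<cR$. Keep the coordinates of these frames fixed. Both $D_j$ and its approximants are then continuous functions of $u|_{|\by|\le2cR}$. A partition of unity gives decoders $\pi$ with $\pi(C)\to D$ strongly, uniformly on compact sets of pairs $(\Sigma,g)$. This proves (a).

\medskip\noindent\underline{Step 7: Proof of (b).}
Since $X$ commutes with all functions of $\eta$, it decomposes as $X(\eta)$. Fix $\eta$ outside the exceptional event. Conjugate $X(\eta)$ by the product of the edge and node unitaries of the network over $\Lambda$, and compress the unused part of the Bose field to its vacuum. The result commutes with the standard basis projections, so it has the form
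\[
\sum_zX_z\otimes|z\rangle\langle z|
\]
with contractions $X_z$ on $\sH$. Because $X\in\cM(O^a)$, the operator $X_z$ depends only on the outcomes at nodes over $O^{2a}$, and it commutes with $\cA(\R^3\setminus\overline{O^{2a}})$.

At the end of the original algorithm, these nodes hold only pointers and blank qubits, as the input registers have gone to the sinks. For successful keys, $X_z$ is therefore a function $X_{k,b}$ of $k$ and of the outcomes $b$ at the active points over $O^{3a}$.

Let $V$ be the product of the $V_v$. Unsuccessful keys contribute at most $\eps$. Up to this error, Lemma~\ref{lem:silent} and \eqref{swap} express the matrix element of $X(\eta)$ as
\[
\sum_k\mathrm{pr}(k)\sum_b\scp{V\xi}{(X_{k,b}\otimes\iota(E_b^M))V\Omega}
=\sum_k\mathrm{pr}(k)\sum_b\scp{\xi}{V^*X_{k,b}V\,E^M_b\Omega}.
\]
By \eqref{swap} and its adjoint, $V^*X_{k,b}V$ commutes with every $\fA_v$. It also commutes with $\cA(\R^3\setminus\overline{O^{2a}})$, since the $V_v$ of nodes farther than $r$ from $O^a$ cancel. Now \eqref{close} and \eqref{rest} give, after averaging over $\eta$,
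\[
|\scp{\tilde\xi}{X\tilde\Omega}|\le\mathbb E\sum_b|\scp\xi{E_b\Omega}|+c\eps.
\]
Let $G$ be the conjugate phase of $\scp\xi{E_b\Omega}$, evaluated at $\eta$ and the decoded $b$. Then $G\in\cC(O^{cR})$. As in Step 6, $\scp{\tilde\xi}{G\tilde\Omega}$ is within $c\eps$ of $\mathbb E\sum_b|\scp\xi{E_b\Omega}|$. Taking $\eps$ small proves (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof}

We first combine Lemmas~\ref{lem:real} and~\ref{lem:ideal} to prove the inductive step. We then iterate it and identify the limit.

\begin{proof}[Proof of Proposition~\ref{prop}]
Fix $\eps>0$. Let $\Lambda_0$ be a bounded set that contains $O$ and the frames of the tests in $\sF$, with a margin $(n+1)cR$. All tests below will lie over $\Lambda_0$.

The new protocol will have length $a'=5r$ and $\nu'=\lceil r^{-1/2}\rceil$ layers. In each layer, a given ball of radius $r/4$ contains an active point with probability at least $1/c$. So the probability that some point over $\Lambda_0$ has no active point within distance $r/2$ is at most a constant times $r^{-3}e^{-\nu'/c}$. Choose $r\le a/10$, small for $\sS_{n+1}$, such that this is below $\eps$ and $\nu'a'\le R'$. Take $C_j$ and $\pi$ from Lemma~\ref{lem:ideal}, with $\eps$ in place of $\delta$.

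\medskip\noindent\underline{Claim:} There is a finite set $\sG$ of tests over $O^{cR}$ such that every $\Sigma\in\sS_n^0$ admits $G,w_1,\dots,w_k\in\sG$ with $|w_i|=1$ and
\begin{equation}\label{cert}
\sup_{X\in\cM(O),\,\|X\|\le1}\Bigl|\frac1k\sum_i\scp{w_i(C)\tilde\xi}{Xw_i(C)\tilde\Omega}\Bigr|<|\scp{\tilde\xi}{G(C)\tilde\Omega}|+3\eps.
\end{equation}

\noindent\underline{Proof:} Fix $\Sigma$, and take $G$ from Lemma~\ref{lem:ideal}(b). Choose increasing finite-dimensional subalgebras that generate $\cC(O^{2r})$. Let $\Pi_l(X)$ be the average of $wXw$ over the finitely many self-adjoint unitaries $w$ of the $l$-th one.

For contractions $X_l\in\cM(O)$, every weak limit point of $\Pi_l(X_l)$ lies in $\cM(O^a)$ and commutes with $\cC(O^{2r})$. It also commutes with the remaining $C_j(\Sigma,g)$, which are localized outside $\overline O$. By Lemma~\ref{lem:ideal}(b), there is thus an $l$ with
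\[
|\scp{\tilde\xi}{\Pi_l(X)\tilde\Omega}|\le|\scp{\tilde\xi}{G\tilde\Omega}|+2\eps
\]
for all contractions $X\in\cM(O)$. Approximate $G$ strongly by tests, and the unitaries by tests of modulus $1$. This gives \eqref{cert} for this $\Sigma$.

The right side of \eqref{cert} is continuous in $\Sigma$. The left side is upper semicontinuous, because weak limits of contractions from the algebras $\cM(O)$ of $\Sigma_l\to\Sigma$ lie in that of $\Sigma$. So the same tests work near $\Sigma$, and compactness gives $\sG$. \hfill$\Box$

\medskip
Take $B^l_j$ from Lemma~\ref{lem:real}, for the finitely many $j$ that occur in $\pi$ and $\sG$. Choose a finite net in $\{|\by|\le r\}\times SO(3)$, and finitely many real continuous functions $\chi_i$ on $[-1,1]$ with short supports and $\sum\chi_i^2=1$.

Define a protocol $\Phi_l'$ on $\sS_{n+1}$ as follows. At an active point $p$, go through all $j$ and all frames $h$ of the net, in the coordinates of $p$. For each, make the measurement with Kraus operators $\chi_i(B_j^l(\Sigma,h))$ and record a fixed number in the support of $\chi_i$. To read out $q'_j(g)$, take the active point of the earliest layer within distance $r/2$ of $g$, and interpolate its records by a partition of unity belonging to the net. If there is no such point, put $q'_j(g)=0$.

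Let $\Phi^C$ be defined in the same way with $C_j$ in place of $B_j^l$. The $C_j$ commute, so $\Phi^C(G)$ is the classical conditional expectation of $G(q')$ given their values. By strong continuity, $C_j(\Sigma,h)$ is close in probability to $C_j(\Sigma,g)$ for $h$ near $g$, uniformly in $\Sigma$ and in the states $\tilde\zeta$, $\zeta\in\sV$. Hence, for a fine net and short supports,
\begin{equation}\label{sharp}
\|(\Phi^C(G)-G(C))\tilde\zeta\|\le3\eps\qquad(\zeta\in\sV,\ \Sigma\in\sS_n^0)
\end{equation}
for all $G\in\sG\cup(\sF\circ\pi)$ and their squared moduli. Of this bound, $2\eps$ accounts for uncovered points.

If $\Sigma_l\to\Sigma$, then Lemma~\ref{lem:real}(2) and dominated convergence give
\[
J_l^*\,\Phi_l'^{\,\Sigma_l}(G)\,J_l\to\Phi^C(G)\quad\text{strongly}.
\]
By Lemma~\ref{lem:real}(1) and \eqref{sharp}, the three assertions therefore hold on $\Sigma_l$ for large $l$, with error $c\eps$. Indeed, (a) follows from Lemma~\ref{lem:ideal}(a). Part (b) follows from $|G|^2(C)=G(C)^*G(C)$. Part (c) follows from \eqref{cert} and Lemma~\ref{lem:real}(3). By compactness, one $l$ works for all $\Sigma\in\sS^0_n$. It remains to take $c\eps\le\delta$.
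\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Consider the pairs $(\xi,O)$ with $\xi$ in a countable dense subset of the unit ball of $\sH$ and $O$ a finite union of rational balls. Let $(\xi_n,O_n)_{n\ge0}$ list each pair infinitely often. Start from any protocol $\Phi_0$ on $\sS_0$, fix $\delta>0$, and put $\delta_n=2^{-n}\delta$.

\medskip\noindent\underline{The iteration.}
Suppose $\Phi_n$ is given on $\sS_n$, with range $R_n$ and read-outs $q^n$. Tests of earlier stages are regarded as tests for $\Phi_n$ through the decoders. Let $\sF_n$ be a finite set containing $\sF_{n-1}$, $\sG_{n-1}$, the tests $q^n_j(e)$ and their squares. Let $\sV_n$ be a compact subset of the unit ball containing $\Omega$, $\xi_n$, $\sV_{n-1}$ and all vectors
\[
\Phi_n^\Sigma(F)\zeta,\qquad F\in\sF_n,\quad\zeta\in\sV_{n-1},\quad\Sigma\in\sS_n^0.
\]
Sets with index $-1$ are empty. Apply Proposition~\ref{prop} to $\sF_n,\sV_n,\xi_n,O_n,\delta_n$. This yields $\Phi_{n+1}$, $\pi_n$ and $\sG_n$. We require $R_{n+1}$ to be at most $R_n/4$ and small for $\sS_{n+1}$.

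\medskip\noindent\underline{The limit is a PVM.}
Fix $\Sigma\in\bigcup\sS_n$. Let $\Gamma(\Sigma)$ be the space of sequences $(q^n)$ with $q^n=\pi_n(q^{n+1})$. It is compact in the product topology. Let $\Phi_\infty$ be a pointwise weak limit point of the maps $\Phi^\Sigma_n$. It is a unital positive map on $C(\Gamma(\Sigma))$. By Proposition~\ref{prop}(a),
\begin{equation}\label{tail}
|\scp\zeta{(\Phi_\infty(F)-\Phi_n(F))\zeta'}|\le2\delta_n
\end{equation}
for $\Sigma\in\sS_n^0$, $F\in\sF_n$ and $\zeta,\zeta'\in\sV_n$. Together with covariance, this shows that
\[
\phi^i_j(\Sigma,g):=\Phi_\infty(q^i_j(g))
\]
is the weak limit of the whole sequence $\Phi_n(q^i_j(g))$, and likewise for the squares of the read-outs.

Let $G\in\sF_n\cup\sG_n$ and $\zeta\in\sV_n$. Then $\Phi_{n+1}(G)\zeta\in\sV_{n+1}$. So \eqref{tail} at stage $n+1$ and Proposition~\ref{prop}(b) give
\begin{equation}\label{strong}
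\|(\Phi_\infty(G)-\Phi_{n+1}(G))\zeta\|^2\le\|\Phi_\infty(G)\zeta\|^2-\scp\zeta{\Phi_{n+1}(|G|^2)\zeta}+3\delta_n.
\end{equation}
Take $G=q^i_j(e)$ and let $n\to\infty$. We get $\Phi_\infty(G)^2\ge\Phi_\infty(G^2)$, and the Kadison--Schwarz inequality gives equality. By covariance, equality holds for every $q^i_j(g)$.

A positive map on a commutative $C^*$-algebra is completely positive. If it is unital, it is multiplicative on the algebra generated by the self-adjoint elements for which this equality holds \cite{Choi}. The $q^i_j(g)$ generate $C(\Gamma(\Sigma))$. Hence $\Phi_\infty$ is a $*$-homomorphism, that is, the integral against a PVM $P_\Sigma$ on $\Gamma(\Sigma)$. In particular, the $\phi^i_j(\Sigma,g)$ commute and satisfy
\begin{equation}\label{decode}
\phi^i=\pi_i(\phi^{i+1}).
\end{equation}

\noindent\underline{Locality, covariance and additivity.}
Put $r_i=\sum_{n\ge i}cR_n$, with $c\ge6$ the constant of Proposition~\ref{prop}. Then $r_i\to0$. Every $\Phi_n(q^i_j(g))$ is covariant, is localized in $\Sigma(g,r_i)$, and depends only on $g$ and this ball. The same is therefore true of $\phi^i_j(\Sigma,g)$.

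For a patch $A$, choose $\Sigma\in\bigcup\sS_n$ containing it, and define
\[
\cD(A)=\{\phi^i_j(\Sigma,g):\Sigma(g,r_i)\subset A\}''.
\]
This algebra is commutative, does not depend on the choice of $\Sigma$, and satisfies (i) and (iii).

By \eqref{decode}, each generator $\phi^i_j(\Sigma,g)$ is, for every $n>i$, a continuous function of finitely many $\phi^n_{j'}(\Sigma,h)$ with $\Sigma(h,r_n)\subseteq\Sigma(g,r_i)$. Given an open cover of $A$, take $n$ so large that $2r_n$ is below a Lebesgue number for the compact set $\Sigma(g,r_i)$. Each of the small balls then lies in a member of the cover. This proves (ii).

\medskip\noindent\underline{Completeness.}
Let $\overline A\subset A'$, and let $X\in\cA(A)$ be a contraction commuting with $\cD(A')$. By covariance we may place $A'$ in a pointed surface $\Sigma\in\bigcup\sS_n^0$. Choose a finite union $O$ of rational balls with $A\subseteq O$ and $\overline O\subset A'$.

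Let $\xi$ be in the dense set, and take a large $n$ with $(\xi_n,O_n)=(\xi,O)$. Let $G,w_1,\dots,w_k\in\sG_n$ be as in Proposition~\ref{prop}(c). Since $(n+1)R_n\to0$ and $r_n\to0$, the operators $\Phi_\infty(G)$ and $\Phi_\infty(w_i)$ lie in $\cD(A')$. The latter are unitary and commute with $X$, so
\[
\scp\xi{X\Omega}=\frac1k\sum_i\scp{\Phi_\infty(w_i)\xi}{X\,\Phi_\infty(w_i)\Omega}.
\]
For the tests $w_i$, the right side of \eqref{strong} equals $3\delta_n$. We may thus replace $\Phi_\infty$ by $\Phi_{n+1}$ in this sum, at a cost of $c\sqrt{\delta_n}$. Proposition~\ref{prop}(c) and \eqref{tail} then give
\[
|\scp\xi{X\Omega}|\le|\scp\xi{\Phi_\infty(G)\Omega}|+c\sqrt{\delta_n}.
\]
Letting $n\to\infty$ and using density, we obtain
\[
|\scp\xi{X\Omega}|\le\sup\bigl\{|\scp\xi{D\Omega}|:D\in\cD(A'),\ \|D\|\le1\bigr\}\qquad\text{for all }\xi\in\sH.
\]
The vectors $D\Omega$ on the right form a convex, balanced, weakly compact set. By the Hahn--Banach theorem, it contains $X\Omega$. So $X\Omega=D\Omega$ for some $D\in\cD(A')$, and (F4) gives $X=D$. This proves (iv).
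\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\Phi_0$ have one layer and the Kraus operators $K_\pm=\sqrt{(1\pm\alpha_gX)/2}$. Let $q(g)$ be the outcome $\pm1$ at the active point within distance $a$ of $g$, and $0$ if there is none. Such a point exists with a universal probability $p_0>0$. It is then unique and uniformly distributed, so $\Phi_0(q(g))=p_0\,\alpha_gX_a$.

Let $F$ be the average of $q$ over a fine finite grid in the ball of radius $L$. Then
\[
\|\Phi_0(F)/p_0-X_L\|\le ca/L.
\]
For $d(g,g')>8a$ we have $\Phi_0(q(g)q(g'))=\Phi_0(q(g))\Phi_0(q(g'))$. Hence
\[
\|\Phi_0(F^2)-\Phi_0(F)^2\|\le c(a/L)^3.
\]
Include $F$ and $F^2$ in $\sF_0$, and include $\sV$ and $\Phi_0(F)\sV$ in $\sV_0$. Since $\Phi_\infty(F)^2=\Phi_\infty(F^2)$, \eqref{tail} gives
\[
\|(\Phi_\infty(F)-\Phi_0(F))\Psi\|^2\le c(a/L)^3+6\delta\qquad(\Psi\in\sV).
\]
Take $\delta=(a/L)^3$ and $\hat X_L=\Phi_\infty(F)/p_0$. This operator has the stated localization because $r_0\le ca$.
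\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Cover $A$ by patches $A_i\subseteq A$ of Euclidean diameter less than $\eps/3$. By additivity, $E$ is a strong limit of Boolean combinations of projections from the $\cD(A_i)$. Choose a combination whose probability in $\Psi$ is within $\eps$ of that of $E$. By (F1), each projection in it is an observable of a set of diameter less than $\eps$ in a horizontal hyperplane through $A_i$. The projections commute, so their ideal measurements give the joint spectral distribution in any order.

The non-selective measurement operations also commute with each other. Those belonging to patches disjoint from a set $B\subset\Sigma$ act trivially on $\cA(B)$. The combined operation therefore maps $\cA(B)$ into the algebra of the $\eps$-neighborhood of $B$, and no signal from outside that neighborhood reaches $B$.
\end{proof}

\begin{thebibliography}{99}
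\bibitem{BK} S.~Beigi and R.~K\"onig. Simplified instantaneous non-local quantum computation with applications to position-based cryptography. \emph{New J. Phys.} 13, 093036 (2011).
\bibitem{Bell} J.~S.~Bell. Beables for quantum field theory. In \emph{Speakable and Unspeakable in Quantum Mechanics}. Cambridge University Press (1987).
\bibitem{CDM} D.~P.~L.~Castrigiano, C.~De Rosa and V.~Moretti. Representation of the causal logic for the Dirac system and the electron. arXiv:2607.21266 (2026).
\bibitem{Choi} M.-D.~Choi. A Schwarz inequality for positive linear maps on $C^*$-algebras. \emph{Illinois J. Math.} 18, 565 (1974).
\bibitem{Clifton} R.~Clifton. The modal interpretation of algebraic quantum field theory. \emph{Phys. Lett. A} 271, 167 (2000).
\bibitem{CFG} X.~Coiteux-Roy, M.~Flin, C.~de Gois, M.-O.~Renou, J.~Suomela and I.~Veeren. Distributed quantum algorithms cannot color cycles with probability 1. arXiv:2608.11720 (2026).
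\bibitem{CS} S.~Colin and W.~Struyve. A Dirac sea pilot-wave model for quantum field theory. \emph{J. Phys. A} 40, 7309 (2007).
\bibitem{CT} P.~Costa Rico and R.~Tumulka. On the problem of defining charge operators for the Dirac quantum field. arXiv:2407.09126 (2024).
\bibitem{DM} C.~De Rosa and V.~Moretti. Quantum particle localization observables on Cauchy surfaces of Minkowski spacetime and their causal properties. \emph{Lett. Math. Phys.} 114, 72 (2024).
\bibitem{Dimock} J.~Dimock. Dirac quantum fields on a manifold. \emph{Trans. Amer. Math. Soc.} 269, 133 (1982).
\bibitem{DC} K.~Dolev and S.~Cree. Non-local computation of quantum circuits with small light cones. arXiv:2203.10106 (2022).
\bibitem{GVV} D.~Goderis, A.~Verbeure and P.~Vets. Non-commutative central limits. \emph{Probab. Theory Related Fields} 82, 527 (1989).
\bibitem{Haag} R.~Haag. \emph{Local Quantum Physics}, 2nd ed. Springer (1996).
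\bibitem{HC} H.~Halvorson and R.~Clifton. No place for particles in relativistic quantum theories? \emph{Philos. Sci.} 69, 1 (2002).
\bibitem{IH} S.~Ishizaka and T.~Hiroshima. Quantum teleportation scheme by selecting one of multiple output ports. \emph{Phys. Rev. A} 79, 042306 (2009).
\bibitem{LP} G.~Last and M.~D.~Penrose. Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields} 150, 663 (2011).
\bibitem{LT20} M.~Lienert and R.~Tumulka. Born's rule for arbitrary Cauchy surfaces. \emph{Lett. Math. Phys.} 110, 753 (2020).
\bibitem{LT22} S.~Lill and R.~Tumulka. Another proof of Born's rule on arbitrary Cauchy surfaces. \emph{Ann. Henri Poincar\'e} 23, 1489 (2022). arXiv:2104.13861.
\bibitem{McDuff} D.~McDuff. Central sequences and the hyperfinite factor. \emph{Proc. London Math. Soc.} 21, 443 (1970).
\bibitem{Moretti} V.~Moretti. Spatial localization of relativistic quantum systems: the commutativity requirement and the locality principle. Parts I and II. arXiv:2604.03729 and 2604.04173 (2026).
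\bibitem{SS} D.~Shale and W.~F.~Stinespring. Spinor representations of infinite orthogonal groups. \emph{J. Math. Mech.} 14, 315 (1965).
\bibitem{Struyve} W.~Struyve. Pilot-wave theory and quantum fields. \emph{Rep. Prog. Phys.} 73, 106001 (2010).
\bibitem{SSMH} M.~Studzi\'nski, S.~Strelchuk, M.~Mozrzymas and M.~Horodecki. Port-based teleportation in arbitrary dimension. \emph{Sci. Rep.} 7, 10871 (2017). arXiv:1612.09260.
\bibitem{Thaller} B.~Thaller. \emph{The Dirac Equation}. Springer (1992).
\bibitem{TV} B.~S.~Tsirelson and A.~M.~Vershik. Examples of nonlinear continuous tensor products of measure spaces and non-Fock factorizations. \emph{Rev. Math. Phys.} 10, 81 (1998).
\bibitem{Tum22} R.~Tumulka. Positron position operators. I. A natural option. \emph{Ann. Phys.} 443, 168988 (2022). arXiv:2111.12304.
\bibitem{Vaidman} L.~Vaidman. Instantaneous measurement of nonlocal variables. \emph{Phys. Rev. Lett.} 90, 010402 (2003).
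\end{thebibliography}

\end{document}
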